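\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\on}{\theta^{\mathrm{on}}}
\newcommand{\out}{\theta^{\mathrm{out}}}

\begin{document}
\title[A universality phenomenon]
{A universality phenomenon beyond \\ Kazhdan-Lusztig combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character of a translated simple module in category $\cO$ is a
product $\hat{\underline{H}}_x\underline{H}_y$ in the Hecke algebra.
We show that homomorphisms between such modules behave very differently.
For every finite dimensional quotient $A$ of a polynomial ring by squares
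of rational linear forms, we realize the $A$-module $A^*$ as the space of
homomorphisms between two indecomposable translates of one simple highest
weight $\mathfrak{sl}_n$-module. As an application, we prove that the
composition multiplicities of the algebra $\mathcal{L}(L,L)$ from Kostant's
problem cannot be computed in the counting hierarchy, unless this hierarchy
equals $\mathsf{PSPACE}$. Under that assumption, there is no
Kazhdan-Lusztig type formula for them.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Let $\cO_0$ be the principal block of the BGG category $\cO$ for
$\mathfrak{sl}_n$. Its simple objects $L_x$ and its indecomposable
projective endofunctors $\theta_y$ are indexed by the symmetric group
$S_n$. The graded character of $\theta_yL_x$ is the product
$\hat{\underline{H}}_x\underline{H}_y$ of a dual Kazhdan-Lusztig basis
element and a Kazhdan-Lusztig basis element. Creedon and Mazorchuk proved
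in \cite{CM1} that this product stabilizes as $n$ grows.

Their interest in these products comes from the algebra
$\mathcal{L}(L_x,L_x)$ of adjointly finite endomorphisms of $L_x$.
Kostant's problem, see \cite{Jo}, asks whether this algebra is a quotient
of the enveloping algebra. Its composition multiplicities, as a bimodule,
are the dimensions of the spaces $\Hom(\theta_yL_x,L_x)$. A line of work
started in \cite{KMM}, see also the corrigendum \cite{KM}, aims to extract
such information from the Hecke algebra. It has produced bounds for the
degrees in the top of $\theta_yL_x$, see \cite{KMM}, and results on
Kostant's problem in small rank and for special families, see
\cite{MMM,CM2,CM3,CM4}. As far as we know, neither a general formula for
the multiplicities nor an obstruction to one has been found.

The present paper gives an obstruction. Our main result,
Theorem~\ref{mainthm}, realizes the dual of any finite dimensional algebra
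$\C[u_1,\dots,u_p]/(\ell_1^2,\dots,\ell_m^2)$, with $\ell_i$ rational
linear forms, as a homomorphism space between two indecomposable
translates of a single $L_x$. The construction is explicit, and $n$ is
polynomial in the size of a suitable presentation.

As an application, Theorem~\ref{thm-app} shows that the composition
multiplicities of $\mathcal{L}(L_x,L_x)$ are not computable in the counting
hierarchy $\mathsf{CH}$, unless $\mathsf{CH}=\mathsf{PSPACE}$.
Kazhdan-Lusztig polynomials are computable in $\mathsf{CH}$. So is
everything obtained from them by a bounded number of nested sums, maxima
and vanishing tests over $S_n$, including all coefficients of
$\hat{\underline{H}}_x\underline{H}_y$. Hence all formulas of this kind,
even with signs, are excluded. We stress that we do not decide the yes/no
form of Kostant's problem, see Subsection~\ref{s4.5}.

The proof takes place in quiver Hecke algebras and is carried to $\cO$ by
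the Schur-Weyl duality of \cite{BK1}. We build one simple module in which
two weight spaces are cohomology rings of products of Grassmannians. One of
them encodes the wires of a circuit, and the other one encodes its gates.
The idea of planting an arbitrary problem inside a classical one is
borrowed from \cite{Va,Wi}. The use of complexity to exclude formulas
follows \cite{IPP}, and the simulation of computations by binomial ideals
goes back to \cite{MM}.

Section~\ref{s2} fixes the setup and states the main result, which is
proved in Section~\ref{s3}. Section~\ref{s4} contains the application to
$\mathcal{L}(L_x,L_x)$.

\section{Translated simple modules}\label{s2}

\subsection{Projective functors}\label{s2.1}

We work with $\mathfrak{gl}_n$, which does not change $\cO_0$. For
$w\in S_n$, let $L_w$ be the simple module of highest weight $w\cdot0$, and
let $P_w$ be its projective cover. A {\em projective functor} between two
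integral blocks is a summand of tensoring with a finite dimensional module.
Such a functor is exact and has a biadjoint projective functor. By
\cite{BG}, each projective endofunctor of $\cO_0$ is a direct sum of the
indecomposable functors $\theta_w$, where $\theta_wP_e\cong P_w$.

For an integral block, we denote by $\on$ the translation from $\cO_0$ to
this block and by $\out$ its biadjoint. Each simple object of the block has
the form $\on L_x$, for a unique $x\in S_n$.

\subsection{Adjointly finite endomorphisms}\label{s2.2}

For $x,z\in S_n$, set
\begin{displaymath}
\mathbf{t}(x,z):=\dim\Hom_{\cO}(\theta_zL_x,L_x).
\end{displaymath}
This is the multiplicity of $L_x$ in the top of $\theta_zL_x$. For fixed
$x$, these numbers are exactly the composition multiplicities of the
Harish-Chandra bimodule $\mathcal{L}(L_x,L_x)$, see \cite[Kapitel~6]{Ja}.

\subsection{Square algebras}\label{s2.3}

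A {\em square algebra} is a finite dimensional algebra of the form
$A=\C[u_1,\dots,u_p]/(\ell_1^2,\dots,\ell_m^2)$, where the $\ell_i$ are
non-zero linear forms with rational coefficients. These forms span the
space of all linear forms. We may rescale them so that they all take the
value $1$ at some rational vector. Then the coefficients of each linear
relation between them add up to zero. Hence $A$ is the quotient of
$\C[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$ by finitely many equations
\begin{equation}\label{eq-bal}
t_{a_1}+\dots+t_{a_k}=t_{b_1}+\dots+t_{b_k},\qquad k\geq2,
\end{equation}
with repeated indices allowed. We call this a {\em balanced presentation}.
Its {\em size} is $m$ plus the total number of terms in the equations.

\subsection{Main result}\label{s2.4}

\begin{theorem}\label{mainthm}
Let $A$ be a square algebra. There exist $n\geq1$, $x\in S_n$ and
indecomposable projective functors $\theta,\theta'$ from $\cO_0$ to one and
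the same integral block, with the following properties.
\begin{enumerate}[$($a$)$]
\item The modules $\theta L_x$ and $\theta'L_x$ are indecomposable and have
commutative endomorphism algebras.
\item There is an algebra surjection $\End(\theta L_x)\to A$ such that,
as $\End(\theta L_x)$-modules,
\begin{displaymath}
\Hom(\theta L_x,\theta'L_x)\cong A^*.
\end{displaymath}
\item The number $n$ is bounded by a fixed polynomial in the size of a
balanced presentation of $A$.
\end{enumerate}
\end{theorem}

\subsection{Example}\label{s2.5}

View the $\ell_i$ as points of a projective space. By \cite{EI}, the degree
$j\geq2$ part of $A^*$ consists of the forms of degree $j$ that vanish to
order at least $j-1$ at all these points. So the homomorphism spaces in
Theorem~\ref{mainthm} solve interpolation problems for arbitrary rational
configurations. For six points in the plane, no three of them collinear,
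the space has dimension $5$ if the points lie on a conic, and dimension $4$
otherwise.

\section{Proof of Theorem~\ref{mainthm}}\label{s3}

\subsection{Quiver Hecke algebras}\label{s3.1}

Let $\alpha_i$, for $i\in\mathbb{Z}$, be the simple roots of type
$A_\infty$, with the usual form $(\cdot,\cdot)$. Let $R(\gamma)$ be the
graded quiver Hecke algebra over $\C$ of weight $\gamma$, see
\cite{KhL,Ro}. Its generators are $e(\mathbf{k})$, $y_j$ and $\psi_j$, and
we use the polynomials $Q_{i,i+1}(u,v)=\pm(u-v)$. The induction product is
denoted by $\circ$, and the grading shift by $q$.

A {\em thick word} is a sequence of {\em blocks}
$\mathbf{i}=i_1^{(k_1)}\cdots i_h^{(k_h)}$. Let $e_{\mathbf{i}}$ be the
corresponding divided power idempotent. It commutes with the polynomials in
the $y_j$ that are symmetric within each block. We grade $e_{\mathbf{i}}M$
so that
\begin{displaymath}
\dim_q e(i_1^{k_1}\cdots i_h^{k_h})M=[k_1]!\cdots[k_h]!\,
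\dim_q e_{\mathbf{i}}M,
\end{displaymath}
where the quantum factorials are invariant under $q\mapsto q^{-1}$.

A {\em fence} $F$ is a finite interval in $\mathbb{Z}$ with an orientation
of each edge $\{i,i+1\}$. Its sources are called {\em peaks}, and its weight
is $\beta_F=\sum_{i\in F}\alpha_i$. A {\em word of $F$} is an ordering of
$F$ in which $i$ precedes $j$ whenever $i\to j$. A subset of $F$ is
{\em initial} if it is the set of letters in a prefix of such a word, and
{\em final} if its complement is initial. We identify subsets with the
corresponding sums of simple roots.

By \cite{KR}, there is a simple $R(\beta_F)$-module $D_F$, concentrated in
degree zero, with one basis vector for each word of $F$. All $y_j$ act on
it by zero. Let $D_F(z)=D_F\otimes\C[z]$, where $\deg z=2$ and all $y_j$
act by $z$. We will use the following four facts.

(Q1) All powers $D_F^{\circ k}$ are simple. Indeed, the linear function
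``out-degree minus in-degree'' vanishes on $\beta_F$ and is positive on
proper non-empty initial subsets. Ordering roots by a generic perturbation
of its ratio to the height gives a convex order for which $D_F$ is
cuspidal. Powers of cuspidal modules are simple by \cite{Mc}.

(Q2) There is a homogeneous $\C[z,z']$-linear isomorphism of modules
\begin{displaymath}
D_F(z)\circ D_F(z')\cong D_F(z')\circ D_F(z).
\end{displaymath}
Indeed, the renormalized $R$-matrix of \cite[Section~1]{KKK} is non-zero at
$z=z'=0$. It is invertible by (Q1) and Nakayama's lemma.

(Q3) Each simple graded module is a shift of a self-dual one. For a
self-dual simple $D$, each $\dim_qe_{\mathbf{i}}D$ is invariant under
$q\mapsto q^{-1}$, see \cite{KhL}. If a finite dimensional graded module
has simple self-dual top, then all its other composition factors are
$q^jD'$, with $D'$ self-dual and $j>0$. This holds since, by \cite{VV},
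the algebra $R(\gamma)$ is graded Morita equivalent to a non-negatively
graded algebra with semi-simple degree zero part, whose simple modules in
degree zero are the self-dual ones.

(Q4) Let $F_1,\dots,F_l$ be fences, with repetitions allowed. We call the
indices $1,\dots,l$ {\em colours}. Set
\begin{equation}\label{eq-X}
X(z)=q^{\frac12\sum_{c<c'}(\beta_{F_c},\beta_{F_{c'}})}\,
D_{F_1}(z_1)\circ\dots\circ D_{F_l}(z_l),\qquad X=X(0).
\end{equation}
A {\em colouring} $\kappa$ of a thick word assigns a set of $k$ colours to
each block $i^{(k)}$, so that the letters carrying the colour $c$ form a
word of $F_c$, for every $c$. Its degree is
\begin{displaymath}
\deg\kappa=\sum_{c<c'}\delta(c,c'),\qquad
\delta(c,c')=\frac12\sum_{i\in F_c,\,j\in F_{c'}}
\varepsilon(i,j)\,(\alpha_i,\alpha_j).
\end{displaymath}
Here $\varepsilon(i,j)$ is $1$, $0$ or $-1$ according to whether the block
in which $c$ uses $i$ comes before, equals, or comes after the block in
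which $c'$ uses $j$. By the shuffle lemma of \cite{KhL}, the space
$e_{\mathbf{i}}X(z)$ is a free $\C[z]$-module of graded rank
$\sum_\kappa q^{\deg\kappa}$. Over $\C(z)$, it has a filtration with one
line for each $\kappa$. On this line, a symmetric polynomial in the $y_j$
of a block acts by its value at the $z_c$, where $c$ runs through the
colours of that block.

\subsection{Reduction to networks}\label{s3.2}

The ring $H_k=H^*(\mathrm{Gr}(k,2k),\C)$ is generated by the coefficients
of a polynomial $f(\xi)=1+e_1\xi+\dots+e_k\xi^k$. The relations say that
$f(\xi)^{-1}$ is a polynomial of degree at most $k$.

A {\em network} is a finite set of {\em variables} $v$ with weights
$k_v\geq1$, together with a list of {\em triples} $(u,v,w)$ of variables
such that $k_v=k_u+k_w$. Each variable must occur in some triple. The
{\em algebra of the network} is the quotient of $\bigotimes_vH_{k_v}$ by
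the relations $f_v=f_uf_w$, one for each triple.

\begin{lemma}\label{lem-net}
From a balanced presentation of $A$ one can construct, in polynomial time,
a network whose algebra is $A$.
\end{lemma}

\begin{proof}
Adding trivial equations, we may assume that each $t_i$ occurs in some
equation. Take one variable of weight $1$ for each $t_i$. It contributes
$f=1+t_i\xi$ and the relation $t_i^2=0$.

For an equation~\eqref{eq-bal}, add variables and triples that compute the
successive partial products of $\prod_j(1+t_{a_j}\xi)$ and of
$\prod_j(1+t_{b_j}\xi)$. Use the same variable for the two complete
products. The relations of $H_k$ hold automatically for the new variables,
since $(1+t_i\xi)^{-1}=1-t_i\xi$. As $1+t_i\xi=\exp(t_i\xi)$, the equality
of the two products is equivalent to~\eqref{eq-bal}.
\end{proof}

For the rest of this section, fix such a network.

\subsection{Gates and wires}\label{s3.3}

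We attach to the network a family of fences. Each fence $F$ in the family
has a {\em thickness} $k_F$.

Let $v$ be a variable with $o$ occurrences in triples. The {\em copy gate}
of $v$ is a single fence of thickness $k_v$ on $2o+1$ consecutive integers,
oriented as
\begin{displaymath}
\bullet\leftarrow\bullet\to\bullet\leftarrow\bullet\to\dots
\leftarrow\bullet\to\bullet.
\end{displaymath}
It has $o$ peaks, which we match with the occurrences of $v$.

The {\em product gate} of a triple $(u,v,w)$ occupies an interval
$[p-4,p+4]$, oriented as
\begin{displaymath}
p{-}4\leftarrow p{-}3\to p{-}2\leftarrow p{-}1\leftarrow p\to p{+}1\to
p{+}2\leftarrow p{+}3\to p{+}4.
\end{displaymath}
It consists of two fences with the induced orientation, namely
$F^-=[p-4,p+1]$ of thickness $k_u$ and $F^+=[p-1,p+4]$ of thickness $k_w$.
We match the peaks $p-3$, $p$, $p+3$ with the occurrences of $u$, $v$, $w$
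in this triple, respectively.

Place the product gates inside $[1,N]$, and the copy gates to the left of
$-N$. We require that any two gates are separated by at least one integer.
This can be done on an interval whose length is linear in the number of
triples.

Each occurrence of a variable $v$ is now matched with a peak $s$ of a copy
gate and a peak $r$ of a product gate. The {\em wire} of this occurrence is
the fence $[s,r]$ of thickness $k_v$ in which all edges point towards $-r$.
Its peaks are $s$ and $r$, and its only sink is $-r$.

Let $T$ be the set of all peaks. We call its elements {\em terminals}. Each
terminal $r$ is a peak of exactly one wire, and we let $k_r$ be the
thickness of that wire. It equals the total thickness of the gate fences
having $r$ as a peak.

Order the fences as follows. First come the wires, by decreasing left end.
Then come the gate fences, with each $F^-$ before its $F^+$.

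\begin{lemma}\label{lem-geo}
\begin{enumerate}[$($a$)$]
\item\label{geo.1} No two terminals are adjacent. If $F$ is a wire and $r$
is a terminal which is not an end of $F$, then $(\beta_F,\alpha_r)=0$.
\item\label{geo.2} For distinct fences $F$ and $F'$, we have
$(\beta_F,\beta_{F'})=0$.
\item\label{geo.3} Let $[s,r]$ be a wire. If an initial subset of a later
fence contains $-r$, then it contains a letter outside $[s,r]$ which is not
a terminal.
\item\label{geo.4} There is a linear function $\varphi$ which is
non-negative on initial subsets of wires and negative on non-empty final
subsets of gate fences.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~\eqref{geo.1} is immediate. The weight of $[a,b]$ is the root
$\epsilon_a-\epsilon_{b+1}$. By construction, the numbers $a$ and $b+1$,
taken over all our fences, are pairwise distinct. This gives
Claim~\eqref{geo.2}.

No gate contains $-r$. Let $[s',r']$ be a later wire, so $s'\leq s-2$. If
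$r'<r$, then $-r$ lies on the slope that starts at $s'$, and the subset
contains $s'+1<s$. If $r'>r$, then $-r$ lies on the slope that starts at
$r'$, and the subset contains $r'-1>r$. This proves Claim~\eqref{geo.3}.

Let $\varphi(\alpha_i)=2$ outside the gates. On a copy gate, let $\varphi$
be $1$ at the peaks and $-1$ elsewhere. On a product gate, let its values be
\begin{displaymath}
-2,\ 2,\ -1,\ -1,\ 2,\ -1,\ -1,\ 2,\ -2.
\end{displaymath}
An initial subset of a wire is a disjoint union of at most two intervals,
each starting from an end of the wire. Starting from a peak, the partial
sums of $\varphi$ within its gate are non-negative. Any further gate is
entered through an integer which contributes $2$. The partial sums across a
gate are at least $-2$. So $\varphi$ is non-negative on such intervals.

A non-empty final subset of a copy gate contains both neighbours of each of
its peaks, so $\varphi$ is negative on it. Consider a non-empty final subset
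of $F^-$. If it contains $p-3$, remove $\{p-4,p-3\}$. If it contains $p$,
remove $\{p-1,p,p+1\}$. This does not change the value of $\varphi$. What
remains has no peaks, and it is non-empty, as it contains $p-2$ if anything
was removed. So the value is negative. The case of $F^+$ is symmetric.
\end{proof}

\subsection{The simple module}\label{s3.4}

Define $X(z)$ and $X$ by~\eqref{eq-X}, listing our fences in the chosen
order and repeating each $F$ exactly $2k_F$ times. By
Lemma~\ref{lem-geo}\eqref{geo.2}, the shift in~\eqref{eq-X} is an integer.
Let $\gamma=\sum_F2k_F\beta_F$ be the weight of $X$. Denote by
$\mathrm{Res}$ the restriction to $\bigotimes_FR(2k_F\beta_F)$, with the
factors in the same order.

\begin{proposition}\label{prop-top}
The module $X$ has a simple self-dual top $D$. Up to isomorphism and shift,
$D$ is the only simple module whose restriction has the same ungraded
character as $\mathrm{Res}\,X$.
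\end{proposition}

\begin{proof}
We claim that a non-zero sum of final subsets of a fence $F$ is never a sum
of initial subsets of later fences. If $F=[s,r]$ is a wire, such a sum
involves $-r$ and is supported in $[s,r]$. So the claim follows from
Lemma~\ref{lem-geo}\eqref{geo.3}. For gate fences, only $F=F^-$ and the
later fence $F^+$ have to be compared. A non-empty initial subset of $F^+$
which lies in $F^-$ contains $p$. A final subset of $F^-$ which contains
$p$ also contains $p-2\notin F^+$. The claim follows.

By the Mackey filtration, $\mathrm{Res}\,X$ is therefore a shift of the
outer tensor product of the modules $D_F^{\circ2k_F}$. It is simple by
(Q1), and it generates $X$. So all proper submodules of $X$ have zero
restriction. Hence $X$ has a simple top $D$, and
$\mathrm{Res}\,D=\mathrm{Res}\,X$. If a simple module has a restriction with
the same character, then this restriction is simple and isomorphic to
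$\mathrm{Res}\,X$, up to shift. By adjunction, the module is a quotient
of $X$.

Finally, consider a thick word that lists the fences one after another,
each by one of its words with all multiplicities equal to $2k_F$. It has
exactly one colouring. This colouring has degree $0$, by
Lemma~\ref{lem-geo}\eqref{geo.2} and the antisymmetry of $\delta$. The
corresponding line lies in $\mathrm{Res}\,D$, so $D$ is self-dual by (Q3).
\end{proof}

\subsection{Two thick words}\label{s3.5}

Let $U$ be a wire or a gate. Fix an ordering of its interval which is
compatible with the orientation and starts with the peaks. Let
$\mathbf{w}_U$ be the thick word with this ordering in which the
multiplicity of $i$ is the total thickness of the fences of $U$ containing
$i$. Let $\mathbf{b}_U$ be obtained from $\mathbf{w}_U$ by deleting the
peaks, and $\mathbf{d}_U$ by doubling all multiplicities. Set
$\mathbf{a}=\prod_{r\in T}r^{(k_r)}$ and
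\begin{displaymath}
\mathbf{j}=\prod_{U\text{ wire}}\mathbf{b}_U\mathbf{w}_U
\prod_{U\text{ gate}}\mathbf{d}_U,\qquad
\mathbf{j}'=\prod_{U\text{ gate}}\mathbf{b}_U\mathbf{w}_U
\prod_{U\text{ wire}}\mathbf{d}_U,
\end{displaymath}
with the wires taken in the chosen order. Both $\mathbf{aj}$ and
$\mathbf{aj}'$ have weight $\gamma$. We call the wires {\em active} for
$\mathbf{aj}$, and the gate fences {\em active} for $\mathbf{aj}'$.

\begin{lemma}\label{lem-col}
For each of these two words, the colourings correspond bijectively to the
choices of a $k_F$-element set $K_F$ of colours of $F$, for every active
$F$. If $F$ belongs to $U$, then the colours in $K_F$ use their peaks in
$\mathbf{a}$ and their other letters in $\mathbf{b}_U$. The remaining
colours of $F$ use $\mathbf{w}_U$. The colours of the inactive fences use
the corresponding words $\mathbf{d}_U$.
\end{lemma}

\begin{proof}
Each such choice gives a colouring. For the converse, note first that a
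colour can use only its peaks in $\mathbf{a}$, since no two terminals are
adjacent.

Consider $\mathbf{aj}$ and a segment $\mathbf{b}_F$ or $\mathbf{w}_F$,
where $F=[s,r]$ is a wire. Assume, by induction, that the earlier segments
are coloured as claimed. Then each colour is either finished or has so far
used only letters of $\mathbf{a}$. The last block of the segment is
$(-r)^{(k_F)}$. By Lemma~\ref{lem-geo}\eqref{geo.3}, its colours belong to
$F$. As $-r$ is the only sink of $F$, these $k_F$ colours are finished at
this block.

If the segment is $\mathbf{b}_F$, they therefore fill it, and they also fill
the blocks $s^{(k_F)}$ and $r^{(k_F)}$ of $\mathbf{a}$. If the segment is
$\mathbf{w}_F$, those two blocks are already used up, so the colours fill
the whole segment. In the end, the wires have used all of $\mathbf{a}$, and
the colouring of the remaining words $\mathbf{d}_U$ is forced.

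Now consider $\mathbf{aj}'$ and its prefix ending with the last gate. The
weight of this prefix is the total weight of all gate colours. Hence the
letters used in it by wire colours have the same weight as the letters that
gate colours have not yet used. The former weight is a sum of initial
subsets of wires, and the latter is a sum of final subsets of gate fences.
By Lemma~\ref{lem-geo}\eqref{geo.4}, both are zero. So the gates fill this
prefix. The argument above then shows that each wire $U$ fills
$\mathbf{d}_U$.

Different gates are disjoint and can be treated separately. Look at the
letters of a gate $U$ in $\mathbf{a}$ and $\mathbf{b}_U$. Suppose $U$ is a
copy gate. An edge $i\to j$ forces the colour set of $j$ to lie in that of
$i$. The two sets have the same size, so all these sets coincide.

Suppose $U$ is a product gate. The $k_{F^-}$ colours of $p-2$ belong to
$F^-$ and must have used $p-3$ and $p$. The $k_{F^+}$ colours of $p+2$
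belong to $F^+$ and must have used $p$ and $p+3$. This exhausts the three
peak blocks. So no other colour has started, and these colours fill
$\mathbf{b}_U$. In both cases, the remaining colours fill $\mathbf{w}_U$.
\end{proof}

\begin{lemma}\label{lem-deg}
For each of the two words, $\sum_\kappa q^{\deg\kappa}$ is the product,
over all active $F$, of the Gaussian binomial coefficients
$[2k_F]!/([k_F]!)^2$. In particular, it is invariant under
$q\mapsto q^{-1}$.
\end{lemma}

\begin{proof}
Let $c<c'$ be colours of the same fence $F$. If they use the same blocks,
then $\delta(c,c')=0$ by antisymmetry. Otherwise, $F$ is active and exactly
one of the two colours lies in $K_F$. That colour is finished before the
other one starts, and $(\beta_F,\beta_F)=2$. So $\delta(c,c')$ equals $1$ if
$c\in K_F$, and $-1$ if $c'\in K_F$. Summing over $K_F$ gives the Gaussian
binomial coefficient.

It remains to show that $\delta(c,c')=0$ for colours of different fences.
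If one colour is finished before the other starts, this follows from
Lemma~\ref{lem-geo}\eqref{geo.2}. In particular, it holds for a wire and a
gate fence. For two wires, the only deviation from this situation is that
the peaks of the later wire may lie in $\mathbf{a}$. This does not change
$\delta$, by Lemma~\ref{lem-geo}\eqref{geo.1}. Letters from different gates
are orthogonal.

The last case is that of a colour of $F^-$ and a colour of $F^+$ which
share their blocks on $[p-1,p+1]$. Equal letters contribute $0$. Each of the
edges $\{p-1,p\}$ and $\{p,p+1\}$ contributes twice, with opposite signs.
The letter $p-2$ of $F^-$ comes after the letter $p-1$ of $F^+$, while the
letter $p+1$ of $F^-$ comes before the letter $p+2$ of $F^+$. These two
contributions cancel as well.
\end{proof}

\subsection{Two weight spaces}\label{s3.6}

Set $\alpha=\sum_{r\in T}k_r\alpha_r$. Let $S$ be the ring of polynomials in
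the $y_j$ belonging to $\mathbf{a}$ that are symmetric within each block. It
is freely generated by the non-constant coefficients of the polynomials
$f_r(\xi)=\prod_j(1+y_j\xi)$, where $r\in T$ and $j$ runs through the block
of $r$. As no two terminals are adjacent, the functor
$M\mapsto e_{\mathbf{a}}M$ is an equivalence from $R(\alpha)$-modules to
$S$-modules.

Consider the rings
\begin{displaymath}
H=\bigotimes_{F\text{ wire}}H_{k_F}\qquad\text{ and }\qquad
H'=\bigotimes_{F\text{ gate fence}}H_{k_F}.
\end{displaymath}
Map $S$ to each of them by sending $f_r$ to the product of the $f_F$, over
all factors $F$ having $r$ as a peak. Both maps are surjective, since each
factor has a peak which belongs to no other factor. Write $H=S/J$ and
$H'=S/J'$.

The ideal $J$ identifies the two ends of each wire. The ideal $J'$
identifies the peaks of each copy gate, and imposes $f_p=f_{p-3}f_{p+3}$ for
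each product gate. The remaining generators of $J$ and $J'$ are the
relations of the rings $H_k$. Therefore $S/(J+J')$ is the algebra of the
network, that is,
\begin{equation}\label{eq-A}
S/(J+J')\cong A.
\end{equation}

\begin{proposition}\label{prop-wt}
As $S$-modules, $e_{\mathbf{aj}}D\cong H$ and $e_{\mathbf{aj}'}D\cong H'$.
\end{proposition}

\begin{proof}
We treat $e=e_{\mathbf{aj}}$. The other case is the same, with $H'$ in place
of $H$.

First we show that $eX\cong H$. By (Q4) and Lemma~\ref{lem-col}, the
eigenvalue of $f_r$ on the line of the colouring $(K_F)$ is
$\prod_F\prod_{c\in K_F}(1+z_c\xi)$. Here $F$ runs through the active fences
with peak $r$. These eigenvalues separate the colourings, so
$eX(z)\otimes\C(z)$ is a direct sum of eigenlines.

Let $\widetilde{H}$ be the image of $S[z]$ in the endomorphism ring of
$eX(z)$. It is the ring of functions on colourings generated by the $z_c$
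and the coefficients of the polynomials $\prod_{c\in K_F}(1+z_c\xi)$. This
is the fixed point description of the torus equivariant cohomology of
$\prod_F\mathrm{Gr}(k_F,2k_F)$, with the $z_c$ of the inactive colours
adjoined. So $\widetilde{H}$ is free over $\C[z]$ and
$\widetilde{H}/(z)=H$. By Lemma~\ref{lem-deg}, the graded ranks of
$\widetilde{H}$ and $eX(z)$ agree up to a shift. In particular, the lowest
degree component of $eX(z)$ is spanned by a single vector $v$.

Let $c$ and $c+1$ be colours of the same fence. By (Q2), there is a
homogeneous automorphism of the $R(\gamma)$-module $X(z)$ which interchanges
$z_c$ and $z_{c+1}$. It has degree zero, as the grading is bounded below.
So it preserves the line $\C v$. It permutes the eigenlines according to the
transposition of $c$ and $c+1$. These transpositions generate a group which
is transitive on colourings. Hence all components of $v$ are non-zero, and
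the map $\widetilde{H}\to eX(z)$, $h\mapsto hv$, is injective. It is
bijective by comparison of graded dimensions. Setting $z=0$ gives
$eX\cong H$.

It remains to show that $eX=eD$. By Proposition~\ref{prop-top} and (Q3),
\begin{displaymath}
\dim_qeX=\dim_qeD+\sum_iq^{j_i}\dim_qeD_i,
\end{displaymath}
where the $D_i$ are self-dual simple modules and all $j_i>0$. Each of the
graded dimensions in this formula is invariant under $q\mapsto q^{-1}$. For
the left hand side, this is Lemma~\ref{lem-deg}. Differentiating at $q=1$,
we get $\sum_ij_i\dim eD_i=0$. So all $eD_i$ vanish.
\end{proof}

\subsection{Passing to category $\cO$}\label{s3.7}

Let $d$ be the height of $\gamma$. Translate all letters by a constant so
that the smallest one equals $d$. Set
\begin{displaymath}
\Lambda=d\sum_{r\in T}\Lambda_r,\qquad n=d\sum_{r\in T}r,
\end{displaymath}
where the $\Lambda_r$ are the fundamental weights. Every word of $X$ starts
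with a terminal. Moreover, $y_1^d$ annihilates $X$, because the Mackey
filtration for the first letter has at most $d$ layers and $y_1$ kills each
of them. Hence $D$ is a module over the cyclotomic quotient
$R^\Lambda(\gamma)$.

Let $\cO^\Lambda$ be the integral parabolic category $\cO$ for
$\mathfrak{gl}_n$ whose Levi subalgebra has $d$ blocks of size $r$, for each
$r\in T$. Let $P\in\cO^\Lambda$ be the simple module whose $\rho$-shifted
highest weight is $(r,r-1,\dots,1)$ on each block of size $r$. It is
projective in $\cO^\Lambda$. Let $\mathsf{F}_i$ be the usual summand of
tensoring with the natural module, which changes a $\rho$-shifted coordinate
from $i$ to $i+1$. Let $\mathsf{E}_i$ be its biadjoint.

We use the following result of Brundan and Kleshchev, see
\cite{BK1,BK2,BK3}. It applies since all Levi blocks have size at least $d$.
For a weight $\beta$ of height $h\leq d$, the formula
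\begin{equation}\label{eq-pi}
e(i_1\cdots i_h)\,\pi(M)=\Hom(\mathsf{F}_{i_h}\cdots\mathsf{F}_{i_1}P,M)
\end{equation}
defines a Serre quotient functor $\pi$ from the corresponding block of
$\cO^\Lambda$ onto the category of finite dimensional
$R^\Lambda(\beta)$-modules. It intertwines $\mathsf{E}_i$ with
$i$-restriction and $\mathsf{F}_i$ with $i$-induction.

\begin{lemma}\label{lem-quot}
Let $\pi$ be a Serre quotient functor on a length category, and let $L$ be a
simple object with $\pi L\neq0$. Let $\Theta$ and $\Theta'$ be functors
having biadjoints which preserve the kernel of $\pi$. Then $\pi$ induces an
isomorphism $\Hom(\Theta L,\Theta'L)\cong\Hom(\pi\Theta L,\pi\Theta'L)$.
\end{lemma}

\begin{proof}
If $\pi M=0$, then $\Hom(\Theta L,M)=0=\Hom(M,\Theta'L)$ by adjunction. So
$\Theta L$ has no non-zero quotient in the kernel of $\pi$, and $\Theta'L$
has no non-zero subobject there. The claim now follows from the definition
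of morphisms in a quotient category.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{mainthm}}\label{s3.8}

There is a unique simple $L\in\cO^\Lambda$ with $\pi L\cong D$. Write
$L=\on L_x$. Let $\mathsf{E}_{\mathbf{j}}$ be the composition of the divided
powers $\mathsf{E}_i^{(k)}$ which removes the blocks of $\mathbf{j}$,
starting from the right end. Define $\mathsf{E}_{\mathbf{j}'}$ similarly.
Both are projective functors.

By Proposition~\ref{prop-wt}, the $R(\alpha)$-modules
$\pi\mathsf{E}_{\mathbf{j}}L$ and $\pi\mathsf{E}_{\mathbf{j}'}L$ correspond
to the $S$-modules $H$ and $H'$. By Lemma~\ref{lem-quot}, the endomorphism
algebras of $\mathsf{E}_{\mathbf{j}}L$ and $\mathsf{E}_{\mathbf{j}'}L$ are
$H$ and $H'$. These are local and commutative. Poincar\'e duality gives
$H'\cong(H')^*$, so, using~\eqref{eq-A}, we obtain
\begin{equation}\label{eq-hom}
\Hom(\mathsf{E}_{\mathbf{j}}L,\mathsf{E}_{\mathbf{j}'}L)
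\cong\Hom_S(H,H')\cong(H\otimes_SH')^*\cong A^*.
\end{equation}

Since $\mathsf{E}_{\mathbf{j}}L$ is indecomposable, exactly one
indecomposable summand of $\mathsf{E}_{\mathbf{j}}\on$ does not kill $L_x$.
Let $\theta$ be this summand, and define $\theta'$ similarly. This proves
Claims~(a) and (b). The number, the lengths and the thicknesses of the
fences are polynomially bounded. Hence so are $d$ and $n$, which is
Claim~(c). \qed

\section{Application: multiplicities in $\mathcal{L}(L,L)$}\label{s4}

\subsection{The counting hierarchy}\label{s4.1}

The {\em counting hierarchy} $\mathsf{CH}$ is the union of the classes
$\mathsf{PP}$, $\mathsf{PP}^{\mathsf{PP}}$, and so on, see \cite{Wa}. It
contains the polynomial hierarchy and is contained in $\mathsf{PSPACE}$. The
equality $\mathsf{CH}=\mathsf{PSPACE}$ would collapse $\mathsf{CH}$ to a
finite level, and is not expected to hold.

We call a function {\em $\mathsf{CH}$-computable} if it can be computed in
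polynomial time with an oracle from $\mathsf{CH}$. Such functions are closed
under composition. They are also closed under sums, maxima and
quantification over all strings of polynomial length. Permutations are given
in one-line notation.

\begin{lemma}\label{lem-kl}
Kazhdan-Lusztig polynomials for symmetric groups are
$\mathsf{CH}$-computable. So are the coefficients of
$\hat{\underline{H}}_x\underline{H}_y$ in the dual Kazhdan-Lusztig basis.
\end{lemma}

\begin{proof}
The first claim is essentially in \cite{Br}. Each $R$-polynomial, and each
structure constant of the standard basis, is a sum over subwords of a
reduced word. For $x<y$, the polynomial $-P_{x,y}$ is the part of
$\sum_{x<z\leq y}R_{x,z}P_{z,y}$ of degree less than $(\ell(y)-\ell(x))/2$,
see \cite{KL}. Iterating, we write $P_{x,y}$ as a single sum over Bruhat
chains. Each term is computable in polynomial time from the $R$-polynomials
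along the chain. The second claim follows by changing to the standard basis
and back.
\end{proof}

\begin{theorem}\label{thm-app}
If the function $(x,z)\mapsto\mathbf{t}(x,z)$ is $\mathsf{CH}$-computable,
then $\mathsf{CH}=\mathsf{PSPACE}$.
\end{theorem}

\subsection{Dimensions of square algebras}\label{s4.2}

\begin{proposition}\label{prop-ps}
Given a balanced presentation of a square algebra $A$ and an integer $M$, it
is $\mathsf{PSPACE}$-hard to decide whether $\dim A>M$.
\end{proposition}

\begin{proof}
A {\em program} on $m$ bits is a finite set $Q$ of instructions. Each
instruction $g$ refers to one bit $p$ and is of one of three kinds:
\begin{itemize}
\item test the bit $p$, and go to $g_0$ or $g_1$ according to its value;
\item set the bit $p$ to a given value $\epsilon$, and go to $g'$;
\item halt.
\end{itemize}
With scratch bits, an acyclic list of instructions can evaluate any Boolean
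circuit.

Fix a deterministic polynomial space machine and an input. Encode the
configurations of the machine by $m_0$ bits, and add a counter with $m_0$
bits. Consider the program which repeats the following acyclic routine.
\begin{enumerate}[$($1$)$]
\item Test every bit, ignoring the results.
\item If the stored configuration is accepting, replace it by the initial
one and set the counter to zero.
\item Otherwise, halt if the counter is full. If it is not full, increase
it and perform one step of the machine.
\end{enumerate}
This program can be written down in polynomial time. An infinite run must
reset the counter infinitely often. So the program has an infinite run, from
some state, if and only if the machine accepts the input.

Take one generator for each $g\in Q$, and two generators $b_{p,0}$,
$b_{p,1}$ for each bit $p$. Call $Q$ and the pairs $\{b_{p,0},b_{p,1}\}$
{\em cells}. Let $A$ be the commutative algebra in which the product of any
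two generators from the same cell, equal or not, is zero, and in which:
\begin{itemize}
\item $b_{p,0}(g-g_0)=b_{p,1}(g-g_1)=0$, for a test $g$;
\item $g(b_{p,0}-b_{p,1})=b_{p,\epsilon}(g-g')=0$, for an assignment $g$;
\item $gb_{p,0}=gb_{p,1}=0$, for a halting instruction $g$.
\end{itemize}

This algebra has a balanced presentation of polynomial size. Indeed, all
generators square to zero. A relation $ab=0$ is imposed by a new square zero
generator $t$ with $t+b=a+a$. A relation $w(a-b)=0$, with $a$ and $b$ in the
same cell, is imposed by a new square zero generator $t$ with $t+b=w+a$.

The monomials with at most one generator from each cell are the
{\em partial states} of the program. A partial state is {\em stuck} if it
has no instruction, or if the bit to which its instruction refers is
missing. There are $M=3^m+|Q|\,3^{m-1}$ stuck states. Any other partial
state either halts or has a unique successor. Here an assignment first
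corrects the bit, if necessary, and then passes to the next instruction.

The listed relations say precisely that halting states are zero and that
each state equals its successor. So $\dim A$ is the number of components of
the successor graph that contain no halting state. Each such component
contains either exactly one stuck state or exactly one cycle. By Step~(1),
no bit is missing along a cycle. Hence $\dim A>M$ if and only if the machine
accepts the input.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-app}}\label{s4.3}

Assume that $\mathbf{t}$ is $\mathsf{CH}$-computable. By
Proposition~\ref{prop-ps}, it is enough to show that $\dim A$ is a
$\mathsf{CH}$-computable function of a balanced presentation of $A$. The
fences, the words $\mathbf{j}$ and $\mathbf{j}'$, the number $n$ and the
blocks from Section~\ref{s3} are all computable in polynomial time.

Each of the functors $\mathsf{E}_i$, $\mathsf{F}_i$, $\on$ and $\out$ sends
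the class of a Verma module to an explicit sum of such classes. So, for a
composition of polynomially many of them, the matrix coefficients in the
Verma bases count explicit sequences of weights. They are therefore
$\mathsf{CH}$-computable. By Lemma~\ref{lem-kl} and the Kazhdan-Lusztig
character formula, the same holds in the bases of simple modules and of
indecomposable projective modules.

We first find the permutation $x$ of Subsection~\ref{s3.8}. By
Proposition~\ref{prop-top} and~\eqref{eq-pi}, it is the unique element of
$S_n$ with the following two properties.
\begin{itemize}
\item The module $\on L_x$ is non-zero and belongs to $\cO^\Lambda$.
\item For every word $i_1\cdots i_d$ that is a concatenation of words of the
weights $2k_F\beta_F$, in the chosen order of the fences, we have
\begin{displaymath}
[\mathsf{E}_{i_1}\cdots\mathsf{E}_{i_d}\on L_x:P]=\dim e(i_1\cdots i_d)X.
\end{displaymath}
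\end{itemize}
The first property is read off from the highest weight. In the second one,
the left hand side is $\mathsf{CH}$-computable by the previous paragraph,
and the right hand side counts colourings. Hence $x$ is
$\mathsf{CH}$-computable.

Let $\mathsf{F}_{\mathbf{j}'}$ be the biadjoint of
$\mathsf{E}_{\mathbf{j}'}$, and write
\begin{displaymath}
\Theta:=\out\,\mathsf{F}_{\mathbf{j}'}\mathsf{E}_{\mathbf{j}}\,\on
\cong\bigoplus_{z\in S_n}\theta_z^{\oplus a_z}.
\end{displaymath}
The number $a_z$ is the multiplicity of $P_z$ in $\Theta P_e$. Replacing
divided powers by ordinary powers only multiplies it by a known product of
factorials, so $a_z$ is $\mathsf{CH}$-computable. By adjunction
and~\eqref{eq-hom}, we have
\begin{displaymath}
\dim A=\dim\Hom(\Theta L_x,L_x)=\sum_{z\in S_n}a_z\,\mathbf{t}(x,z).
\end{displaymath}
The right hand side is $\mathsf{CH}$-computable, as required. \qed

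\subsection{The stable range}\label{s4.4}

Let $x,z\in S_n$ and $k>n$. The truncation from the principal block for
$\mathfrak{sl}_k$ to that for $\mathfrak{sl}_{k-1}$ is a Serre quotient
functor. It sends $L_x$ to $L_x$ and commutes with $\theta_z$ and
$\theta_{z^{-1}}$, see \cite[Subsections~4.2 and 4.4]{CM1} and \cite{CMZ}.
By Lemma~\ref{lem-quot}, the space $\Hom(\theta_zL_x,L_x)$ does not depend
on the rank. So Theorem~\ref{thm-app} also holds for the projective functors
on finite length $\mathfrak{sl}_\infty$-modules constructed in \cite{CM1}.

\subsection{What remains open}\label{s4.5}

Theorem~\ref{mainthm} is unconditional, while the exclusion of formulas
depends on the assumption $\mathsf{CH}\neq\mathsf{PSPACE}$. It does not
apply to procedures outside $\mathsf{CH}$, such as linear algebra with
matrices of exponential size. Also, our results concern the multiplicities
of $\mathcal{L}(L_x,L_x)$. They leave open whether the set of those $x$ for
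which the enveloping algebra surjects onto $\mathcal{L}(L_x,L_x)$ has a
simple description.

\end{document}
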